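\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{LEM}{Lemma}[section]
\newcommand{\rad}{\mathrm{rad}\,}
\begin{document}

\title{A Short Proof of the Intersection Criteria for Reflection Groups
over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monson and Schulte proved a three-part theorem describing the intersection
of the facet and vertex-figure subgroups of a crystallographic string Coxeter
group reduced modulo an odd prime. We give a short, elementary proof. All parts
follow from two inclusions, which hold no matter which of the underlying
subspaces are singular. As a test case, we decide for every odd prime which of the
`$3$--infinity' groups reduce to string $C$-groups.
\end{abstract}

\section{Introduction and Notation}
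\label{intro}

Many finite abstract regular polytopes can be built from reflections in an
orthogonal space over a finite field. In \cite{ms1,ms2,ms3}, Monson and Schulte
obtained such polytopes by reducing Coxeter groups modulo a prime. The
difficult step is to check the intersection property, and their most general
tool for this is \cite[Th.~2.3]{ms3}. Our goal is a simpler proof of
that theorem, which we restate in full as Theorem~\ref{crit}. The proof occupies
Section~\ref{interprop} and uses no result of \cite{ms1,ms2,ms3}.
Section~\ref{higher} is an application, in which we settle the cases left open
in \cite[\S 3]{ms3}.

We first recall the construction. Let
$G=\langle r_0,\ldots,r_{n-1}\rangle=[p_1,\ldots,p_{n-1}]$ be a crystallographic
linear Coxeter group with string diagram, and let $b_0,\ldots,b_{n-1}$ be a basic
system of roots. Node $i$ of the diagram has the \textit{label}
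$b_i^2:=b_i\cdot b_i$. Throughout, $p$ is an odd prime which is
\textit{generic} for $G$, meaning that $p\geq 5$ or that no $p_j$ equals $6$.
Reduction modulo $p$ gives a group $G^p$ of isometries of $V=\mathbb{Z}_p^n$,
whose symmetric bilinear form may be singular. In $V$ we have
$b_i^2\neq 0$, and $b_i\cdot b_j=0$ for $|i-j|>1$. The generator $r_i$ becomes
$r_{b_i}$, where
$$ r_a(x)=x-2\,\frac{x\cdot a}{a^2}\,a \qquad (a^2\neq 0) $$
is the reflection with \textit{root} $a$. We call $a^2$ the \textit{norm} of $a$,
and $a$ a \textit{unit vector} if $a^2=1$. The identity is written $e$.

Subscripts indicate deleted nodes. Thus $G_k^p=\langle r_j\,|\,j\neq k\rangle$ and
$V_k=\langle b_j\,|\,j\neq k\rangle$, and likewise for $G_{k,l}^p$ and $V_{k,l}$.
We abbreviate
$$ W:=V_{0,n-1}\;,\qquad D:=G_0^p\cap G_{n-1}^p\;. $$
The group $G^p$ is the automorphism group of a regular polytope, with
distinguished generators $r_i$, exactly when it is a \textit{string $C$-group},
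that is, when
$$\langle r_i\,|\,i\in I\rangle\cap\langle r_i\,|\,i\in J\rangle=
\langle r_i\,|\,i\in I\cap J\rangle$$
for all $I,J\subseteq\{0,\ldots,n-1\}$. This property passes to the subgroup
generated by any set of the $r_i$. The following fact explains the interest in $D$.

\begin{PROP}\label{key} \mbox{\rm \cite[2E16]{arp}}
If $G_0^p$ and $G_{n-1}^p$ are string $C$-groups and $D=G_{0,n-1}^p$, then
$G^p$ is a string $C$-group.
\end{PROP}

For an orthogonal space $U$, let $\widehat{O}(U)$ be the group of isometries of
$U$ which fix $\rad U$ pointwise, and let $\widehat{O}_1(U)$ be its subgroup
generated by the reflections in unit vectors. When $U$ is non-singular we drop
the hats, and we write $O_2(U)$ for the group generated by the reflections whose
roots have non-square norm. The groups $O(U)$, $O_1(U)$ and $O_2(U)$ are then
said to be of \textit{orthogonal type}.

Besides the existence of orthogonal bases, Section~\ref{interprop} needs two
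textbook facts about orthogonal spaces.
\begin{itemize}
\item There is a homomorphism $\theta:O(V)\rightarrow\{\pm1\}$, the
\textit{spinor norm}, such that $\theta(r_a)=1$ if and only if $a^2$ is a square
\cite[\S 55]{omeara}. (If $V$ is singular, pass first to $V/\rad V$.)
\item A non-singular plane over $\mathbb{Z}_p$ contains $p-1$ or $p+1$ vectors
of each non-zero norm, according as it is hyperbolic or not
\cite[Th.~6.26]{lidl}. Its isometries of determinant $-1$ are reflections
\cite[Ch.~III]{art}.
\end{itemize}

\section{The Intersection Property Revisited}
\label{interprop}

The original proof is divided according to which of $V$, $V_0$, $V_{n-1}$ and
$W$ are singular. Two configurations are treated in \cite[Ths.~3.2, 3.3]{ms2},
the second by means of Witt's extension theorem, and the others in \cite{ms3}.
The finer assertions rest on the description of $O_1(U)$ in
\cite[Prop.~3.1]{ms1}. That description has exceptions for $p=3$, which are then
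excluded by comparing group orders. Closely related later results are those of
Brooksbank \cite[\S 2]{brook}, who intersects the reflection groups of two
non-singular subspaces with non-singular intersection, and of Brooksbank,
Ferrara and Leemans \cite[Prop.~3.3]{bfl} in characteristic $2$.

We avoid the division into cases by looking at the vectors $g(x)-x$ rather than
at the fixed vectors of an isometry $g$. This point of view is classical
\cite{wall}; it also appears in \cite{brook} and in the proof of
\cite[Th.~2.4]{ms3}. For a subspace $U$ of $V$, define three subgroups of $O(V)$:
\begin{eqnarray*}
R_1(U)&:=&\langle r_a\,|\,a\in U,\ a^2=1\rangle\;,\\
R(U)&:=&\langle r_a\,|\,a\in U,\ a^2\neq 0\rangle\;,\\
M(U)&:=&\{g\in O(V)\,|\,g(x)-x\in U \mbox{ for all } x\in V\}\;.
\end{eqnarray*}
The last consists of the isometries which preserve $U$ and act trivially on $V/U$.
Clearly $R_1(U)\leq R(U)\leq M(U)$, and $R(U)$ fixes $U^\perp$ pointwise.
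Whatever the form on $V$ may be, we have
\begin{equation}\label{meet}
D\leq M(V_0)\cap M(V_{n-1})=M(W)\;.
\end{equation}
So we need to understand $M(W)$. The first step in the next proof is the usual
Cartan--Dieudonn\'e argument.

\begin{LEM}\label{gen}
Suppose that
\begin{equation}\label{hyp}
U\cap\rad V=\{0\}\quad\mbox{and}\quad \dim(\rad U)\leq 1\;.
\end{equation}
Then $M(U)=R(U)$, and restriction to $U$ is an isomorphism from $R(U)$ onto
$\widehat{O}(U)$.
\end{LEM}

\noindent\textbf{Proof}. Let $x_1,\ldots,x_k$ be an orthogonal basis for a
complement to $\rad U$ in $U$, so that each $x_i^2\neq0$.

First, \textit{any isometry $h$ of $U$ can be made to fix $x_1,\ldots,x_k$ by
composing it with an element of $R(U)$.} Indeed, suppose that $h$ already fixes
$x_1,\ldots,x_{i-1}$. These vectors are orthogonal to both $x:=x_i$ and $y:=h(x)$.
Since $(x-y)^2+(x+y)^2=4x^2\neq0$, at least one of $r_{x-y}h$ and $r_xr_{x+y}h$ is
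defined, and it fixes $x_1,\ldots,x_i$.

Second, \textit{if $g\in M(U)$ fixes $x_1,\ldots,x_k$, then $g=e$.} For any
$y\in V$ we have
$$(g(y)-y)\cdot x_i=g(y)\cdot g(x_i)-y\cdot x_i=0\;,$$
so $g(y)-y\in\rad U$. We may thus assume that $\rad U=\langle z\rangle\neq\{0\}$
and $g(y)=y+f(y)z$, with $f$ linear. Now $g(y)^2=y^2$ gives $f(y)(y\cdot z)=0$,
so that $V=\ker f\cup z^\perp$. But $z^\perp\neq V$ by (\ref{hyp}), and no vector
space is the union of two proper subspaces. Hence $f=0$.

The two assertions together give $M(U)=R(U)$. The second shows that restriction
is injective. The first shows that its image is all of $\widehat{O}(U)$, since only
the identity of $\widehat{O}(U)$ fixes every $x_i$.
\hfill$\square$

\medskip
When (\ref{hyp}) holds, we therefore identify $\widehat{O}(U)$ with $R(U)$ and
$\widehat{O}_1(U)$ with $R_1(U)$. This agrees with the identifications made in
\cite{ms2,ms3}, since those also match reflections having the same root.

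Every non-singular subspace satisfies (\ref{hyp}). If all the products
$b_{k-1}\cdot b_k$ are non-zero, then so does every proper subspace of the form
$U=\langle b_i,b_{i+1},\ldots,b_j\rangle$. To see this, assume by symmetry that $i\geq1$,
and let $b_k$ be the first basis vector occurring in a non-zero $x\in U$. Then
$x\cdot b_{k-1}\neq0$. Hence $x\not\in\rad V$, and $x\not\in\rad U$ unless $k=i$.

\medskip
Next we turn to $R_1(U)$. Suppose that $a^2\neq0$ and $z^2=a\cdot z=0$, and put
$a_t:=a+tz$ for $t\in\mathbb{Z}_p$. Then $r_{a_s}(a_t)=-a_{2s-t}$, so that
\begin{equation}\label{line}
r_{a_s}r_{a_t}r_{a_s}=r_{a_{2s-t}}\;.
\end{equation}
Thus a group containing $r_a$ and $r_{a_t}$, for one $t\neq0$, contains
$r_{a_{2t}},r_{a_{3t}},\ldots$, and hence every $r_{a_s}$.

The next lemma is known for non-singular $U$ (compare \cite[Prop.~3.1]{ms1}).
We prove it directly for any $U$.

\begin{LEM}\label{spin}
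Let $p\geq5$, and let the subspace $U$ contain a unit vector $c$. Then
$R_1(U)=R(U)\cap\ker\theta$.
\end{LEM}

\noindent\textbf{Proof}. We may assume that some $a\in U$ has non-square norm
$\nu$, since otherwise $R(U)=R_1(U)$. As $R_1(U)$ is normal in $R(U)$, the union
$H:=R_1(U)\cup R_1(U)r_a$ is a group, and $H\cap\ker\theta=R_1(U)$. We must show
that $H=R(U)$. After rescaling roots, this amounts to showing that $r_b\in H$
for each $b\in U$ of norm $\nu$. We claim that
\begin{equation}\label{link}
r_ur_v\in R_1(U)\quad\mbox{if }\ u,v\in U,\ \ u^2=v^2=\nu,\ \ u\cdot v\neq\pm\nu\;.
\end{equation}
Indeed, $P=\langle u,v\rangle$ is then a non-singular plane, so it contains a unit
vector $w$. The product $r_wr_ur_v$ has determinant $-1$ on $P$ and is trivial on
$P^\perp$, so it is a reflection with root in $P$. Its spinor norm is $1$, so it
lies in $R_1(U)$. This proves (\ref{link}).

By (\ref{link}) we may assume that $a\cdot b=\pm\nu$, and after a change of sign
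that $a\cdot b=\nu$. Then $z:=b-a$ satisfies $z^2=a\cdot z=0$, and $b=a_1$ in the
notation of (\ref{line}). The plane $\langle a,c\rangle$ is non-singular, because
$\nu\neq(a\cdot c)^2$. It therefore contains a vector $d\neq\pm a$ of norm $\nu$.
Since $a$ and $d$ span this plane, $d\cdot a\neq\pm\nu$, and so $r_d\in H$ by
(\ref{link}). The affine function $t\mapsto d\cdot a_t$ avoids $\pm\nu$ at $t=0$,
so it takes these values at no more than two points. As $p\geq5$, there is a
$t\neq0$ with $d\cdot a_t\neq\pm\nu$. Now $r_{a_t}\in H$ by (\ref{link}), and
$r_b\in H$ by (\ref{line}).
\hfill$\square$

\medskip
For $p=3$ we use the observation, made in \cite{ms3}, that square labels force
the reflections to generate a symmetric group. We combine it with a maximality
argument which is standard for string $C$-groups (see \cite[\S 2.1]{cm}).

\begin{LEM}\label{sym}
Let $n\geq3$. If $(r_{i-1}r_i)^3=e$ for $2\leq i\leq n-1$, or dually for
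$1\leq i\leq n-2$, then $D=G_{0,n-1}^p$.
\end{LEM}

\noindent\textbf{Proof}. In the first case $G_0^p$ is a quotient of the symmetric
group $S_n$, and $G_{0,n-1}^p$ is the image of the maximal subgroup $S_{n-1}$. So
$D$ is $G_{0,n-1}^p$ or $G_0^p$. The latter is impossible, since
$r_{n-1}\not\in M(V_{n-1})$.
\hfill$\square$

\medskip
We can now bound $D$ with no assumption about singularity or orthogonal type.

\begin{THM}\label{bound}
Let $n\geq3$, and let $p$ be generic for $G$. Then $D\leq R(W)$. If the nodes
$1,\ldots,n-1$ all have square labels, or dually if the nodes $0,\ldots,n-2$ do,
then $D\leq R_1(W)$.
\end{THM}

\noindent\textbf{Proof}. If some $b_{i-1}\cdot b_i=0$, then $G^p$ is the direct
product of $\langle r_0,\ldots,r_{i-1}\rangle$ and
$\langle r_i,\ldots,r_{n-1}\rangle$, which act on complementary orthogonal
subspaces. In this case $D=G_{0,n-1}^p$, and both claims are clear. Otherwise $W$
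satisfies (\ref{hyp}), so $D\leq R(W)$ by (\ref{meet}) and Lemma~\ref{gen}.

Now let the nodes $1,\ldots,n-1$ have square labels. Then
$D\leq G_0^p\leq\ker\theta$, and for $p\geq5$ Lemma~\ref{spin} gives
$D\leq R_1(W)$. If $p=3$, then for $i\geq2$ we have $b_{i-1}^2=b_i^2=1$ and
$\epsilon:=b_{i-1}\cdot b_i=\pm1$. The vectors
$r_{i-1}(b_i)=b_i+\epsilon b_{i-1}$ and $r_i(b_{i-1})=b_{i-1}+\epsilon b_i$ are
proportional, so $r_{i-1}r_ir_{i-1}=r_ir_{i-1}r_i$. By Lemma~\ref{sym},
$D=G_{0,n-1}^3\leq R_1(W)$.
\hfill$\square$

\medskip
The theorem of Monson and Schulte follows at once.

\begin{THM}\label{crit} \mbox{\rm \cite[Th.~2.3]{ms3}}
Let $G$ be a crystallographic linear Coxeter group of rank $n\geq3$ with string
diagram, let $p$ be generic for $G$, and let at least one of the nodes
$1,\ldots,n-2$ have a square label. Write $W=V_{0,n-1}$ and
$D=G_0^p\cap G_{n-1}^p$.

\noindent{\rm (a)} Assume that $V_0$, $V_{n-1}$ and $W$ are non-singular, and that
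$G_0^p$ and $G_{n-1}^p$ are of orthogonal type. Then

{\rm (i)} $D$ fixes $W^\perp$ pointwise, and $O_1(W)\leq D\leq O(W)$;

{\rm (ii)} $D=O(W)$ if $G_0^p=O(V_0)$ and $G_{n-1}^p=O(V_{n-1})$;

{\rm (iii)} $D=O_1(W)$ if $G_0^p=O_1(V_0)$ or $G_{n-1}^p=O_1(V_{n-1})$.

\noindent{\rm (b)} Assume that $V$, $V_0$ and $V_{n-1}$ are non-singular, that $W$
is singular, and that $G_0^p$ and $G_{n-1}^p$ are of orthogonal type. Then
{\rm (i)}, {\rm (ii)} and {\rm (iii)} hold with $\widehat{O}(W)$ and
$\widehat{O}_1(W)$ in place of $O(W)$ and $O_1(W)$.

\noindent{\rm (c)} Assume that $V$ and $W$ are non-singular, that $V_0$ or
$V_{n-1}$ is singular, and that $G_{0,n-1}^p$ is of orthogonal type. If
$G_{0,n-1}^p=O_1(W)$, assume also that $G^p=O_1(V)$. Then $D=G_{0,n-1}^p$.
\end{THM}

\noindent\textbf{Proof}. In every part $W$ satisfies (\ref{hyp}); in (b) this is
because $\rad V=\{0\}$ and $W$ is a hyperplane in the non-singular space $V_0$.
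So the groups on $W$ in the statement are $R(W)$ and $R_1(W)$. None of $G_0^p$,
$G_{n-1}^p$, $G_{0,n-1}^p$ is of type $O_2$. Indeed, $\theta\cdot\det$ is trivial
on such a group, but takes the value $-1$ on a generator with square label.

In (a) and (b), then, $G_j^p$ is $R(V_j)$ or $R_1(V_j)$ for $j=0,n-1$. As
$W\subseteq V_j$, the group $D$ contains $R_1(W)$, and in case (ii) it contains
$R(W)$. Theorem~\ref{bound} gives $D\leq R(W)$, which proves (i) and (ii). If
$G_j^p=R_1(V_j)$, then $\theta$ is trivial on $G_j^p$, so all nodes other than $j$
have square labels. Theorem~\ref{bound} now gives $D\leq R_1(W)$, which proves (iii).

In (c), either $G_{0,n-1}^p=R(W)$, or else $G_{0,n-1}^p=R_1(W)$ and
$G^p=R_1(V)$, so that all labels are squares. Either way,
Theorem~\ref{bound} gives $D\leq G_{0,n-1}^p$. The reverse inclusion is trivial.
\hfill$\square$

\section{Polytopality of the $3$-infinity groups}
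\label{higher}

As a test of Theorem~\ref{bound}, we return to the groups
$G=[p_1,\ldots,p_{n-1}]$ with every $p_j\in\{3,\infty\}$. Following
\cite[\S 3]{ms3}, we take all labels equal to $1$, so that $b_{j-1}\cdot b_j$ is
$-1/2$ or $-1$ according as $p_j$ is $3$ or $\infty$. The treatment in \cite{ms3}
depends on computing discriminants, and for each $[3^k,\infty^l,3^m]$ with
$k,l,m\geq1$ it may leave finitely many primes undecided.

By Lemma~\ref{gen} and the remarks after it, a subgroup generated by consecutive
$r_i$ acts faithfully on the span of their roots. It is therefore the reduction
of the group of the corresponding subdiagram, and we may argue by induction on
the rank. In this section we also use Witt's theorem, that an isometry between
subspaces of a non-singular space extends to the whole space
\cite[Th.~3.9]{art}, and the fact that a non-singular $3$-space over
$\mathbb{Z}_p$ has $p^2\pm p$ unit vectors \cite[Th.~6.27]{lidl}.

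\begin{LEM}\label{trans}
If $p\geq5$ and $U$ is non-singular of dimension at least $3$, then $R_1(U)$ is
transitive on the unit vectors of $U$.
\end{LEM}

\noindent\textbf{Proof}. Given unit vectors $u,v\in U$, Witt's theorem and
Lemma~\ref{gen} supply $g\in R(U)$ with $g(u)=v$. The space $U\cap v^\perp$ is
non-singular of dimension at least $2$, so it contains a vector $y$ of non-square
norm. Both $g$ and $r_yg$ map $u$ to $v$, and one of them lies in $R_1(U)$ by
Lemma~\ref{spin}.
\hfill$\square$

\medskip
In \cite{ms3}, the non-singular case of the next lemma is drawn from the
classification of finite irreducible reflection groups, and some singular cases
form Lemma~3.1 of that paper. Here is a direct proof.

\begin{LEM}\label{full}
If $p\geq5$ and some $p_j=\infty$, then $G^p=R_1(V)$.
\end{LEM}

\noindent\textbf{Proof}. Call a unit vector $v$ \textit{good} if $r_v\in G^p$. The
good vectors are permuted by $G^p$, and we must show that all unit vectors are
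good. Put $a=b_{j-1}$ and $z=b_{j-1}+b_j$, so that $z^2=a\cdot z=0$. Since $a$ and
$a-z$ are good, so is every $a+tz$, by (\ref{line}). For $n=2$ these are all the
unit vectors, up to sign. For $n\geq3$ we may assume by symmetry that $j\geq2$.
Put $U=V_0$; by induction $G_0^p=R_1(U)$.

Suppose first that $V$ is singular. By (\ref{hyp}), $V=U\perp\langle c\rangle$,
where $c$ spans $\rad V$. Thus $U$ is non-singular. It contains the singular plane
$\langle a,z\rangle$, so $\dim U\geq3$. Write $b_0=u_0+t_0c$ with $u_0\in U$ and
$t_0\neq0$. Both $u_0$ and $b_0$ are good, so every $u_0+tc$ is good by
(\ref{line}). By Lemma~\ref{trans}, $G_0^p$ carries these vectors to all the unit
vectors of $V$.

Now suppose that $V$ is non-singular, and write $U=w^\perp$. A non-zero invariant
subspace is not orthogonal to every $b_i$, so it contains one $b_i$, and then all
of them, because the diagram is connected. Hence each non-zero $G^p$-orbit spans
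$V$. Moving the pair $a,z$ by an element of $G^p$, we may assume that
$z\cdot w\neq0$. Then $x\cdot w$ takes every value on the good vectors $x=a+tz$.

Let $v$ be any unit vector. We are free to move $v$ within its orbit, so assume
that $v\cdot z\neq0$. Then
$$ r_{a+tz}(v)\cdot w=v\cdot w-2\,(v\cdot a+t\,v\cdot z)(a\cdot w+t\,z\cdot w) $$
has degree $2$ in $t$, and so takes $(p+1)/2\geq3$ values. Moving $v$ once more,
we arrange that $(v\cdot w)^2\neq w^2$, so that $P=\langle v,w\rangle$ is a
non-singular plane. Choose a good $v'$ with $v'\cdot w=v\cdot w$. By Witt's
theorem some $g\in O(V)$ fixes $w$ and maps $v'$ to $v$. Since $g$ fixes $w$, we have
$g\in M(U)=R(U)$. If $n=3$, then $U$ is a singular plane containing a unit vector,
so $R(U)=R_1(U)$. If $n\geq4$, then $P^\perp\subseteq U$ contains a vector $y$ of
non-square norm, and $g$ or $r_yg$ lies in $R_1(U)$. In either case an element of
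$G_0^p$ maps $v'$ to $v$, so $v$ is good.
\hfill$\square$

\begin{THM}\label{class}
Let $G=[p_1,\ldots,p_{n-1}]$, with every $p_j\in\{3,\infty\}$.

{\rm (a)} $G^3$ is a string $C$-group.

{\rm (b)} For $p=5$ or $7$, $G^p$ is a string $C$-group if and only if
$p_1,\ldots,p_{n-1}$ contains no consecutive block $\infty,3^k,\infty$ with $k\geq2$.

{\rm (c)} For $p\geq11$, $G^p$ is a string $C$-group if and only if there is no such
block with $k\geq1$.
\end{THM}

\noindent\textbf{Proof}. First let $p\geq5$ and $G=[\infty,3^k,\infty]$, with
$k\geq0$. By Lemma~\ref{full} and Theorem~\ref{bound}, $D=R_1(W)$. We compare this
group with $G_{0,n-1}^p$. For $k=0$ both are $\langle r_1\rangle$. For $k=1$, the
group $G_{0,3}^p\simeq S_3$ contains the reflections in just six unit vectors.
The plane $W$ has discriminant $3/4$, so it contains exactly six unit vectors when
$p=5$ or $7$, and at least ten when $p\geq11$. Thus the two groups are equal only
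for $p=5,7$. For $k\geq2$, the orbit of $b_1$ under $G_{0,n-1}^p$ consists of the
vectors $\pm(b_i+\cdots+b_j)$ with $1\leq i\leq j\leq n-2$. Twelve of these lie in
$\langle b_1,b_2,b_3\rangle$, a space of discriminant $1/2$. By Lemma~\ref{trans},
the orbit of $b_1$ under $R_1(W)$ contains all $p^2\pm p\geq20$ unit vectors of
that space, so the groups differ. This proves that the conditions in (b) and (c)
are necessary.

For (a), and for sufficiency in (b) and (c), we use induction on $n$, the cases
$n\leq2$ being trivial. By Proposition~\ref{key} we need only show that
$D=G_{0,n-1}^p$. Lemma~\ref{sym} does this if $p=3$, when every $r_{j-1}r_j$ has
period $3$, and also if $G_0$ or $G_{n-1}$ has no branch marked $\infty$. If
$p\geq5$ and $G_{0,n-1}$ has such a branch, then $D\leq R_1(W)=G_{0,n-1}^p$ by
Theorem~\ref{bound} and Lemma~\ref{full}. The only remaining groups are those of
the form $[\infty,3^k,\infty]$, which were treated above.
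\hfill$\square$

\medskip
\noindent\textbf{Remark}. Theorem~\ref{class} contains Theorems 3.1--3.3 of
\cite{ms3} and decides all their exceptional cases. In particular,
$[3^k,\infty^l,3^m]^p$ is a string $C$-group for all $k,l,m\geq0$ and every odd
prime $p$, as Monson and Schulte suggested in the remarks following their
Theorem 3.2.

\end{document}
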